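\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ee}{\mathrm e}
\newcommand{\I}{\mathbf I}
\newcommand{\W}{\mathbf W}
\newcommand{\tW}{\widetilde{\mathbf W}}
\newcommand{\bS}{\mathbf S}
\newcommand{\G}{\mathbf G}
\newcommand{\V}{\mathbf V}
\newcommand{\F}{\mathbf F}
\newcommand{\J}{\mathbf J}
\newcommand{\bC}{\mathbf C}
\newcommand{\D}{\boldsymbol\Delta}
\newcommand{\tL}{\widetilde L}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
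\newcommand{\cL}{\mathcal L}
\newcommand{\nv}{\mathsf v}
\newcommand{\nE}{\mathsf e}
\newcommand{\nb}{\mathsf b}

\title{On the largest eigenvalues of block correlation matrices of high-dimensional time series: Tracy--Widom law and the $N^{1/3}$ lag threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sample block correlation matrix of $M$ independent complex Gaussian time series, built from $L$ consecutive lags and $N$ windows, when $ML/N\to c_\star\in(0,\infty)$. Its eigenvalue distribution is known to converge to the Marchenko--Pastur law. We prove that if $L=O(N^\beta)$ with $\beta<1/3$, its largest eigenvalues converge to the Airy point process, with the centering and scaling of a white Wishart matrix. This holds for white series. It also holds for series with unknown and different smooth spectral densities, once each series has been prewhitened by an autoregressive fit. We obtain a test of mutual independence with asymptotically exact level, whose critical value depends only on $M,L,N$. The exponent $1/3$ is optimal. For white series and $L\ge N^{\beta_0}$, $\beta_0>1/3$, the largest eigenvalue exceeds the Marchenko--Pastur edge by $N^{o(1)}/M$, and the size of the same test tends to one. For the underlying block-Hankel matrix, the excess is exactly of order $(\log N)/M$.
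\end{abstract}

\section{Introduction}

\subsection{Problem addressed and motivation}

Let $(y_{m,t})_{t\in\mathbb Z}$, $m=1,\dots,M$, be jointly stationary, centered, circular complex Gaussian time series. We denote by $\mathrm H_0$ the hypothesis that they are mutually independent. To detect correlations at delays smaller than $L$, one stacks the variables $y_{m,t+l}$, $1\le m\le M$, $0\le l\le L-1$, in a vector $\mathbf y^L_t$ of dimension $ML$, and forms
\begin{equation}\label{eq:def}
\hR_L=\frac1N\sum_{t=1}^N\mathbf y_t^L(\mathbf y_t^L)^H,\qquad
\hR_{\mathrm{corr},L}=\widehat{\mathcal B}_L^{-1/2}\,\hR_L\,\widehat{\mathcal B}_L^{-1/2}.
\end{equation}
Here $\widehat{\mathcal B}_L$ retains only the $M$ diagonal $L\times L$ blocks of $\hR_L$. Loubaton and Mestre \cite{LM} proved that, under $\mathrm H_0$ and when $ML/N\to c_\star$, the eigenvalue distribution of $\hR_{\mathrm{corr},L}$ converges to the Marchenko--Pastur law. Their motivation was to test $\mathrm H_0$ when $ML$ is comparable with $N$.

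A law of large numbers does not supply a critical value. Moreover, an average over the whole spectrum reacts weakly to a dependence confined to a few directions. The classical statistic for such alternatives is the largest eigenvalue, and we determine its null distribution. The difficulty is that $\hR_L$ is the Gram matrix of an $ML\times N$ block-Hankel matrix. This matrix has only about $MN$ distinct entries, and neither its rows nor its columns are independent.

As is customary for lag domain tests \cite{Haugh,Hong}, we allow each series to be prewhitened. Let $p\ge0$, and suppose that $y_{m,t}$ is observed for $1-p\le t\le N+L-1$. For each $m$, let $(\hat a_{m,k})_{k=1}^p$ minimize $\sum_{t=1}^N|y_{m,t}-\sum_{k=1}^pa_ky_{m,t-k}|^2$, and put
\[
\hat w_{m,t}=y_{m,t}-\sum_{k=1}^p\hat a_{m,k}\,y_{m,t-k},\qquad 1\le t\le N+L-1 .
\]
We write $\hR^{(p)}_{\mathrm{corr},L}$ for the block correlation matrix \eqref{eq:def} of these residuals, and $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$ for its eigenvalues. For $p=0$ it is the matrix of \cite{LM}.

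\subsection{On the literature}

When $L=1$ and the series are white, $\hR_L$ is a Wishart matrix, whose edge behavior is classical \cite{Joh,Johnstone,Sos}. The Tracy--Widom law for ordinary sample correlation matrices was proved in \cite{BPZ,PY}. Linear statistics of block correlation matrices of i.i.d.\ observations are studied in \cite{BHXZ}, through the representation as a sum of projections that we also use. Frequency domain tests of $\mathrm H_0$ are developed in \cite{LRV}.

For growing $L$, the available results on the edge concern its location. Loubaton \cite{Lou} showed that, for white series and $L=O(N^\beta)$ with $\beta<2/3$, the matrix $\hR_L$ has no outliers. The inequalities of Bandeira, Boedihardjo and van Handel \cite{BBvH} bound the excess of its largest eigenvalue over the edge by $O(M^{-1/4}\log^{3/4}N)$. For related Gaussian models with matrix coefficients, the polynomial method \cite{CGvH} gives $O(\sqrt{\log N/M})$. These errors are much larger than the fluctuation scale $N^{-2/3}$. We are not aware of a published limit law for the largest eigenvalue of $\hR_L$ or of $\hR_{\mathrm{corr},L}$ when $L\to\infty$.

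Our method owes much to earlier work. Moments of order $N^{2/3}$ are used as in Soshnikov \cite{Sos}. Their reduction to Chebyshev polynomials and diagrams follows Feldheim and Sodin \cite{FS}; see \cite{KMS} for Wishart matrices and \cite{CMS} for the decomposition of maps. The closest analogue of our threshold is the one found by Sodin \cite{Sod} for band matrices, and extended by Liu and Zou \cite{LZ} to general variance profiles by a comparison of diagrams. Those papers treat independent entries. Expressing Hankel moments by counting solutions of linear systems goes back to \cite{BDJ}. What we add is a uniform control of these counts at all genera, and a comparison argument that removes the normalization and the prewhitening below the scale $N^{-2/3}$.

\subsection{Assumptions}

\begin{assum}\label{A1}
As $N\to\infty$, $c=c_N=ML/N\to c_\star\in(0,\infty)$, and $L=O(N^\beta)$ for some $\beta\in[0,1)$.
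\end{assum}

\begin{assum}\label{A2}
There are i.i.d.\ $\mathcal N_{\mathbb C}(0,1)$ variables $(w_{m,t})$ and mutually inverse causal filters $\psi_m,\pi_m$ such that
\[
y_{m,t}=\sum_{k\ge0}\psi_{m,k}w_{m,t-k},\qquad w_{m,t}=\sum_{k\ge0}\pi_{m,k}y_{m,t-k},
\]
with $\psi_{m,0}=\pi_{m,0}=1$ and $\sup_m\sum_k(|\psi_{m,k}|+|\pi_{m,k}|)<\infty$.
\end{assum}

The unit innovation variance is no restriction, because $\hR^{(p)}_{\mathrm{corr},L}$ does not change when a series is rescaled.

\begin{assum}\label{A3}
For some integer $q=q_N>p$,
\[
\sup_m\Big(\sum_{k>p}|\pi_{m,k}|+\sum_{k\ge q}|\psi_{m,k}|\Big)=O(N^{-2}).
\]
\end{assum}

White series satisfy Assumption \ref{A3} with $p=0$ and $q=1$. If the coefficients decay exponentially, uniformly in $m$, one can take $p=q-1=\lceil\log^2N\rceil$. Under Assumptions 1, 3 and 5 of \cite{LM}, with decay exponent $\gamma_0$, Appendix D of that paper gives $\sup_m\sum_k(1+k)^\gamma(|\psi_{m,k}|+|\pi_{m,k}|)<\infty$ for every $\gamma<\gamma_0$. Our assumptions then hold with $p=q-1=\lfloor N^a\rfloor$ as soon as $\gamma_0>2/a$.

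\subsection{Main results}

Put
\[
\lambda_\pm=(1\pm\sqrt{c_N})^2,\qquad \sigma_N=N^{-2/3}c_N^{-1/6}(1+\sqrt{c_N})^{4/3}.
\]
Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the points of the determinantal process with the Airy kernel. The distribution function of $\mathfrak a_1$ is the Tracy--Widom function $F_2$.

\begin{theorem}\label{th:TW}
Let Assumptions \ref{A1}--\ref{A3} hold with $\beta<1/3$ and $q=O(N^a)$, where $a<(1-3\beta)/12$. Then, for every fixed $k$,
\[
\Big(\frac{\hat\lambda_1-\lambda_+}{\sigma_N},\dots,\frac{\hat\lambda_k-\lambda_+}{\sigma_N}\Big)\longrightarrow(\mathfrak a_1,\dots,\mathfrak a_k)\quad\text{in distribution.}
\]
In particular, for $\alpha\in(0,1)$, the test that rejects $\mathrm H_0$ when
\begin{equation}\label{eq:test}
\hat\lambda_1>\lambda_++\sigma_NF_2^{-1}(1-\alpha)
\end{equation}
has asymptotic size $\alpha$.
\end{theorem}

The spectral densities enter neither the centering nor the scaling. The second theorem shows that the exponent $1/3$ cannot be increased.

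\begin{theorem}\label{th:super}
Let $y_{m,t}=w_{m,t}$ and $p=0$. Let Assumption \ref{A1} hold, and suppose that $L\ge N^{\beta_0}$ for some $\beta_0>1/3$. There is a constant $\kappa>0$ such that, for every $\epsilon>0$, with probability tending to one,
\begin{align}
\frac{\log N}{\kappa M}&\le\lambda_1(\hR_L)-\lambda_+\le\frac{\kappa\log N}{M},\label{eq:superH}\\
\frac{\log N}{\kappa M}&\le\hat\lambda_1-\lambda_+\le\frac{N^\epsilon}{M}.\label{eq:superC}
\end{align}
In particular $(\hat\lambda_1-\lambda_+)/\sigma_N\to+\infty$ in probability, and the size of the test \eqref{eq:test} tends to one.
\end{theorem}

\begin{remark}
We do not treat the window $L=N^{1/3+o(1)}$, and we do not identify the fluctuations for larger $L$. We make no claim for colored series without prewhitening, or for real or non-Gaussian series. The bound on $a$ has not been optimized.
\end{remark}

\subsection{Outline of the proofs}

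\begin{enumerate}
\item[(i)] Section \ref{sec:hankel} studies the block-Hankel matrix of the innovations. Its moments are those of a Wishart matrix, with each Wick pairing reweighted by a sum over the integer flows on the associated graph. The zero flow gives the Wishart term. A path of length $j$ carrying a flow $u$ is damped by about $(1-|u|/L)^{j/2}$, and the paths that govern the edge have length $N^{1/3}$. This is the origin of the threshold.
\item[(ii)] Section \ref{sec:influence} treats the normalization and the prewhitening. They perturb the matrix by about $M^{-1/2}$, which is far above $N^{-2/3}$. However, a unitary mixing of the innovations preserves the block-Hankel spectrum and randomizes the perturbation. We deduce that the perturbation is negligible relative to the distance to the edge. This proves Theorem \ref{th:TW}.
\item[(iii)] Section \ref{sec:super} proves Theorem \ref{th:super} by a second moment argument, in which the main contribution comes from maps of genus of order $\log N$.
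\end{enumerate}

\subsection{Notations}

The spectral norm is $\|\cdot\|$, and $\lambda_i(\mathbf A)$ is the $i$th largest eigenvalue of $\mathbf A$. As in \cite{LM}, $\kappa$ is a \emph{nice constant}: it is positive, it may change from line to line, and it does not depend on $M,L,N,p,q$. It may depend on parameters declared fixed, such as the order of a moment. All statements are for $N$ large enough.

We write $X\prec Y$, or $X=O_\prec(Y)$, if $\Prob(|X|>N^\epsilon Y)\le N^{-D}$ for all fixed $\epsilon,D>0$. For matrices this refers to the spectral norm. Such bounds are always uniform in the indices involved. Suppose that $Y\ge N^{-\kappa}$ is deterministic and that each moment of $X$ is bounded by a power of $N$. Then $X\prec Y$ holds if and only if $\E|X|^k\le N^\epsilon Y^k$ for all fixed $k$ and $\epsilon>0$.

\section{Preliminary results on Gaussian block-Hankel matrices}\label{sec:hankel}

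Let $\W$ be the $ML\times N$ matrix with entries
\[
\W_{(m,l),t}=N^{-1/2}w_{m,t+l},\qquad 1\le m\le M,\quad 0\le l\le L-1,\quad 1\le t\le N,
\]
and let $\bS=\W^H\W$. Let $\bS^0$ be defined in the same way from an $ML\times N$ matrix with i.i.d.\ $\mathcal N_{\mathbb C}(0,1/N)$ entries.

\subsection{Expansion of the cumulants of traces}

We represent $\Tr\bS^n=\sum\prod_{j=1}^n\overline{\W_{\alpha_j,t_j}}\,\W_{\alpha_j,t_{j+1}}$, where $t_{n+1}=t_1$, by a polygon with $2n$ sides. Its corners are alternately white, with labels $t_j$, and black, with labels $\alpha_j=(m_j,l_j)$. One white corner is distinguished, and each side carries one factor of the product.

A \emph{gluing} of $k$ such polygons pairs each conjugated side with a non-conjugated side, and identifies them so that colors match. The result is a bipartite map $\mathfrak m$ on an oriented surface, with $k$ labelled faces and one distinguished white corner in each face. We denote by $\nv,\nE,\nb$ its numbers of vertices, edges and black vertices. Its \emph{excess} is $s=\nE-\nv$. If $\mathfrak m$ is connected, it has $s+1$ independent cycles.

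A \emph{flow} $u$ is an antisymmetric integer-valued function on oriented edges whose outgoing values sum to zero at each vertex. For a vertex $x$, let $\osc_x(u)$ be the range (maximum minus minimum) of the partial sums of these values, taken in cyclic order around $x$. Then $\osc_x(u)\ge\max_{e\ni x}|u_e|$, with equality if $x$ has degree at most three. Put
\[
\rho(\mathfrak m)=\sum_{u\text{ flow}}\ \prod_{x\text{ black}}\Big(1-\frac{\osc_x(u)}L\Big)_+\prod_{x\text{ white}}\Big(1-\frac{\osc_x(u)}N\Big)_+ .
\]
The zero flow contributes $1$, so $\rho\ge1$. Only flows with $|u_e|<L$ on every edge contribute.

\begin{lemma}\label{le:wick}
We have $\E\prod_{i=1}^k\Tr\bS^{n_i}=\sum_{\mathfrak m}N^{-s}c^{\nb}\rho(\mathfrak m)$, where the sum is over all gluings of polygons with $2n_1,\dots,2n_k$ sides. The joint cumulant is the same sum over connected gluings. For $\bS^0$, the same formulas hold with $\rho$ replaced by $1$.
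\end{lemma}

\begin{proof}
We apply Wick's formula. A paired couple $\overline{\W_{(m,l),t}}$, $\W_{(m',l'),t'}$ contributes $1/N$ if $m=m'$ and $l-l'=t'-t$, and zero otherwise. Thus $m$ is constant around each black vertex. Give the corresponding edge, oriented from black to white, the value $l-l'$. Turning around a vertex, the label $l$ or $t$ changes by this value at each edge, always with the same sign, and it returns to its initial value. Hence these values form a flow $u$.

Given $u$, the labels around a vertex are determined by one of them. There are $M(L-\osc_x(u))_+$ choices at a black vertex and $(N-\osc_x(u))_+$ choices at a white one. This gives the moment formula. The weights are multiplicative over connected components, which gives the cumulant formula. For $\bS^0$ the covariance forces $u=0$.
\end{proof}

Put $\lambda(\omega)=1+c+\sqrt c\,(\omega+\omega^{-1})$, so that $\lambda(\pm1)=\lambda_\pm$. For a polynomial $f$, define $\hat f(r)$ by $f(\lambda(\omega))=\sum_{r\in\mathbb Z}\hat f(r)\omega^r$. For $r_1,\dots,r_k\ge1$, let
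\[
\cC(r_1,\dots,r_k)=\sum N^{-s}c^{\nb-\nE/2}\rho(\mathfrak m),
\]
where the sum is over connected gluings of polygons with $2r_1,\dots,2r_k$ sides that have no \emph{leaf} (vertex of degree one). Let $\tilde\mu$ be the law with density $\sqrt{(\lambda_+-x)(x-\lambda_-)}/(2\pi x)$ on $[\lambda_-,\lambda_+]$ and mass $(1-c)_+$ at zero.

\begin{lemma}\label{le:cheb}
For polynomials $f_1,\dots,f_k$, the joint cumulant of the variables $\Tr f_i(\bS)$ equals
\begin{equation}\label{eq:cheb}
\mathbf 1_{k=1}\,N\!\int f_1\,d\tilde\mu+\sum_{r_1,\dots,r_k\ge1}\cC(r_1,\dots,r_k)\prod_{i=1}^k\hat f_i(r_i).
\end{equation}
The same holds for $\bS^0$ with $\rho$ replaced by $1$.
\end{lemma}

\begin{proof}
By linearity we may take $f_i(x)=x^{n_i}$. Trees occur only for $k=1$. They have $\rho=1$ and give the Marchenko--Pastur moment, which is the first term. In any other connected map, remove leaves repeatedly until none is left. Flows vanish on the removed edges, so $\rho$ and $s$ are unchanged.

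The original map is recovered by grafting a plane forest in each corner. Give weight $z$ to each grafted edge and $c$ to each grafted black vertex. The generating series of the forests in a black and in a white corner satisfy $T_b=(1-zT_w)^{-1}$ and $T_w=(1-czT_b)^{-1}$. With $\omega=\sqrt c\,zT_bT_w$, this reads
\begin{equation}\label{eq:trees}
T_b=1+\omega/\sqrt c,\qquad T_w=1+\sqrt c\,\omega,\qquad \omega=z\,\omega\lambda(\omega).
\end{equation}
A face with $2r$ sides has $r$ corners of each color. It has $r$ possible distinguished corners, against $n$ once it has been enlarged to $2n$ sides. Its total weight is therefore
\[
\frac nr\,[z^n](zT_bT_w)^r=c^{-r/2}\,\frac nr\,[z^n]\,\omega^r=c^{-r/2}\,[\omega^{-r}]\,\lambda(\omega)^n,
\]
by Lagrange inversion. Since $\sum r_i=\nE$ for the leafless map, \eqref{eq:cheb} follows.
\end{proof}

A connected leafless map with $s=0$ is a cycle. Then $k=2$ and $r_1=r_2=r$, there are $r$ such gluings, and $\rho-1\le2\sum_{u\ge1}\ee^{-ru/L}\le 2L/r$. Hence
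\begin{equation}\label{eq:cycle}
\text{the contribution of cycles to $\cC(r,r)$ lies in $[r,r+2L]$, and equals $r$ for $\bS^0$.}
\end{equation}
We denote by $\cC^+$ the contribution to $\cC$ of the maps with $s\ge1$.

\subsection{Control of the sum over maps}

We first bound the sum over flows on a fixed graph.

\begin{lemma}\label{le:flows}
Let $0<\eta\le1$, $\Lambda=\log(\ee+1/\eta)$ and $\varphi(x)=(1+|x|/(\eta L))^{-1}\mathbf 1_{|x|<L}$. For a connected map with $K$ edges and excess $s$, put $\Phi=\sum_{u\text{ flow}}\prod_e\varphi(u_e)$. Then
\begin{equation}\label{eq:flow1}
\Phi\le(1+2\eta L\Lambda)^{s+1}.
\end{equation}
If all degrees are at least three and the map has $k$ faces, then also
\begin{equation}\label{eq:flow2}
\Phi\le(1+4\eta L)^{s+1}\Lambda^{k+2(3s-K)}.
\end{equation}
\end{lemma}

\begin{proof}
Comparison with integrals gives $\sum_{x\in\mathbb Z}\varphi(x)\le1+2\eta L\Lambda$ and $\sum_{x\in\mathbb Z}\varphi(x)^{3/2}\le1+4\eta L$. A flow is determined by its values on the $s+1$ edges outside a spanning tree. Since $\varphi\le1$, this proves \eqref{eq:flow1}.

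Now let $\mathcal T$ be a uniform random spanning tree, and put $\vartheta_e=\Prob(e\notin\mathcal T)$. Then $\sum_e\vartheta_e=s+1$, and
\[
\prod_e\varphi(u_e)\le\prod_{T}\Big(\prod_{e\notin T}\varphi(u_e)^{1/\vartheta_e}\Big)^{\Prob(\mathcal T=T)} .
\]
H\"older's inequality, followed by the same parametrization of flows for each $T$, gives
\[
\Phi\le\prod_{e:\,\vartheta_e>0}\Big(\sum_{x\in\mathbb Z}\varphi(x)^{1/\vartheta_e}\Big)^{\vartheta_e}.
\]
By Kirchhoff's formula \cite[Chapter 4]{LP}, $1-\vartheta_e$ is the effective resistance between the ends of $e$. If $e$ is not a loop and has an end of degree three, this resistance is at least $1/3$, as one sees by shorting all the other vertices. The sum attached to such an edge is thus at most $1+4\eta L$. For any other edge it is at most $(1+4\eta L)\Lambda$.

It remains to count the other edges. A loop at a vertex of degree three bounds a face by itself, so there are at most $k$ such loops. The number of edges whose ends both have degree at least four is at most $2\sum_x(\deg x-3)=2(3s-K)$.
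\end{proof}

We shall also use the following count:
\begin{equation}\label{eq:count}
\#\{\text{rooted connected maps with $K$ edges and excess $s$}\}\le9^K(2s+2)^{s+1}.
\end{equation}
Indeed, the tour around a spanning tree encodes the map by a word of length $2K$ in three letters (down a tree edge, up a tree edge, other half-edge), together with a pairing of the $2s+2$ other half-edges.

Define
\[
\cA_k(P)=\sum_{r_1+\dots+r_k\le P}\frac{\cC^+(r_1,\dots,r_k)}{r_1\cdots r_k},
\]
and let $\cA^0_k(P)$ be the same quantity with $\rho$ replaced by $1$.

\begin{proposition}\label{pr:maps}
For fixed $k$ and $1\le P\le N^2$, with $x=P^3/N$,
\begin{align}
\cA_k^0(P)&\le\kappa\exp(\kappa\sqrt x),\label{eq:Aa}\\
\cA_k(P)-\cA^0_k(P)&\le\kappa\,\frac{L\log N}P\,\exp\Big(\kappa\sqrt x+\kappa\frac{P^2\log N}M\Big),\label{eq:Ab}\\
\cA_k(P)&\le\kappa\,(\log N)^k\Big(1+\frac LP\Big)\exp\Big(\kappa\sqrt x+\kappa\frac{P^2}M\Big).\label{eq:Ac}
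\end{align}
\end{proposition}

\begin{proof}
A map with labelled faces comes from at most $r_1\cdots r_k$ gluings. It is therefore enough to sum over maps with at most $P$ edges, up to a factor $k!$.

Fix the excess $s$, with $1\le s\le P$. Suppressing the vertices of degree two gives the \emph{kernel} of the map. It has minimal degree at least three, hence $K\le3s$ edges. The map is determined by its kernel, the colors of the kernel vertices, and the lengths of the $K$ chains that replace the kernel edges. By \eqref{eq:count} there are at most $(\kappa s)^s$ colored kernels. Moreover,
\[
|\nb-\nE/2|=\tfrac12\sum_{x\text{ black}}(\deg x-2)\le s,
\]
so that $c^{\nb-\nE/2}\le\kappa^s$.

Take $\eta=s/P$, and use $\mathbf 1_{\nE\le P}\le\ee^s\ee^{-\eta\nE}$. Flows on the map correspond to flows on the kernel. In $\rho$, keep only the factors of the black vertices interior to the chains. A chain of length $j$ has at least $(j-2)/2$ of them. If it carries the flow $u$, with $|u|<L$, the sum over its length is at most
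\begin{equation}\label{eq:chain}
\sum_{j\ge1}\ee^{-\eta j}\,\ee^{-(j-2)|u|/(2L)}\le\frac{\ee}{\eta+|u|/(2L)}\le\frac{2\ee}\eta\,\varphi(u).
\end{equation}
A colored kernel thus contributes at most $\kappa^sN^{-s}\eta^{-K}\Phi$ to $\cA_k$. For $\cA_k^0$ we replace $\Phi$ by $1$, and for $\cA_k-\cA_k^0$ by $\Phi-1$.

We have $\Lambda\le\kappa\log N$. By \eqref{eq:flow1},
\[
\Phi-1\le(s+1)\,2\eta L\Lambda\,(1+2\eta L\Lambda)^s.
\]
By \eqref{eq:flow2} and $\eta\Lambda^2\le\kappa$,
\[
\eta^{-K}\Phi\le\kappa^s\eta^{-3s}(1+4\eta L)^{s+1}\Lambda^k.
\]
Since $s^sN^{-s}\eta^{-3s}=(x/s^2)^s$ and $xL/P=cP^2/M$, the three quantities are bounded respectively by
\[
\sum_{s\ge1}\Big(\frac{\kappa x}{s^2}\Big)^s,\qquad
\frac{L\log N}P\sum_{s\ge1}\Big(\frac{\kappa x}{s^2}+\frac{\kappa P^2\log N}{Ms}\Big)^s,\qquad
(\log N)^k\Big(1+\frac LP\Big)\sum_{s\ge1}\Big(\frac{\kappa x}{s^2}+\frac{\kappa P^2}{Ms}\Big)^s.
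\]
We conclude with $\sum_{s\ge1}(A/s^2+B/s)^s\le\ee^{2\sqrt{2A}}+\ee^{2B}$.
\end{proof}

\subsection{Evaluation of the moments of high order}

Let $Z_n$ be a sum of $n$ independent steps, equal to $-1,0,1$ with probabilities $\sqrt c/\lambda_+$, $(1+c)/\lambda_+$, $\sqrt c/\lambda_+$. For $f(x)=(x/\lambda_+)^n$ we have $\hat f(r)=\Prob(Z_n=r)$. Split the walk into two halves, and apply Hoeffding's inequality to one half and the bound $\max_r\Prob(Z_j=r)\le\kappa j^{-1/2}$ to the other. This gives
\begin{equation}\label{eq:walk}
\Prob(Z_n=r)\le\kappa n^{-1/2}\ee^{-r^2/(8n)},\qquad r\,\Prob(Z_n=r)\le\kappa\,\ee^{-r^2/(10n)}.
\end{equation}
The explicit density of $\tilde\mu$ also gives $\int(x/\lambda_+)^nd\tilde\mu\le\kappa n^{-3/2}$.

\begin{proposition}\label{pr:moments}
There is a nice constant $\epsilon_0$ such that the following holds for all fixed $T$ and $k$.
\begin{enumerate}
\item[(i)] If $1\le n\le\min(TN^{2/3},\epsilon_0M)$, then
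\[
\E\Tr(\bS/\lambda_+)^n\le\kappa Nn^{-3/2}+\kappa(1+L/\sqrt n)\log N\le\kappa N\log N .
\]
\item[(ii)] Let $\beta<1/3$. Uniformly in $n_1,\dots,n_k\in[T^{-1}N^{2/3},TN^{2/3}]$, the quantities $\E\prod_i\Tr(\bS/\lambda_+)^{n_i}$ and $\E\prod_i\Tr(\bS^0/\lambda_+)^{n_i}$ are bounded, and their difference tends to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n=\max n_i$. In \eqref{eq:cheb}, group the terms according to $(j-1)\sqrt n<\sum r_i\le j\sqrt n$. By \eqref{eq:walk}, the contribution of $\cC^+$ is at most
\begin{equation}\label{eq:slices}
\kappa\sum_{1\le j\le k\sqrt n+1}\ee^{-(j-1)^2/(10k)}\cA_k(j\sqrt n).
\end{equation}
The contributions of the zero flow and of the nonzero flows obey the same bound, with $\cA_k^0$ and $\cA_k-\cA_k^0$ in place of $\cA_k$. For $P=j\sqrt n$ we have $\sqrt x\le T^{3/4}j^{3/2}$ and $P^2/M=j^2n/M$. Item (i) follows from \eqref{eq:Ac} with $k=1$, if $\epsilon_0$ is small enough.

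For (ii) it suffices to treat cumulants. The tree term is bounded and is common to both matrices. By \eqref{eq:cycle} and \eqref{eq:walk}, the cycle term is bounded for $\bS^0$, and it differs for $\bS$ by $O(L/\sqrt{n_1})=o(1)$. The remaining term is bounded for $\bS^0$, by \eqref{eq:Aa}. Finally, $n\log N/M\to0$ and $L\log N/\sqrt n\to0$. So \eqref{eq:Ab} and \eqref{eq:slices} show that the nonzero flows contribute $o(1)$.
\end{proof}

For the complex Wishart matrix, it is known that the vector $\sigma_N^{-1}(\lambda_i(\bS^0)-\lambda_+)_{i\le k}$ converges in distribution to $(\mathfrak a_i)_{i\le k}$ for each fixed $k$ \cite{Sos,RRV}. Item (ii) transfers this to $\bS$ by a standard argument, which is given in Appendix \ref{app:airy}.

\begin{proposition}\label{pr:airy}
If $\beta<1/3$, then $\sigma_N^{-1}(\lambda_i(\bS)-\lambda_+)_{i\le k}$ converges in distribution to $(\mathfrak a_i)_{i\le k}$ for each fixed $k$.
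\end{proposition}

\subsection{Control of the diagonal blocks of a truncated resolvent}

The residuals involve a few additional lags. Let $\tL=L+2q-2$, and let $\tW$ be defined as $\W$, but with $-(2q-2)\le l\le L-1$. Its $\tL\times N$ blocks are denoted by $\tW_m$. For $q=1$ we have $\tW=\W$. Consider an integer $n\ge1$ such that, for some fixed $\epsilon>0$,
\begin{equation}\label{eq:cond}
n\le N^{2/3},\qquad q^4n\le N^{-\epsilon}M .
\end{equation}
Put
\[
g(x)=\sum_{j=0}^{n-1}(x/\lambda_+)^j,\qquad \G=g(\bS).
\]

\begin{proposition}\label{pr:blocks}
Under \eqref{eq:cond}, we have $\|\tW\|^2\prec q$, $\|\G\|\prec n$ and $\max_m\|\tW_m\G\tW_m^H\|\prec1$.
\end{proposition}

\begin{proof}
Proposition \ref{pr:moments}(i), applied to the exponents $k$ and $kn$ for arbitrary fixed $k$, gives $\|\bS\|\prec1$ and $\|\bS/\lambda_+\|^n\prec1$. This proves the second bound. It also proves the first, because the rows of $\tW$ are covered by at most $2q$ submatrices distributed as $\W$. For the third bound, it suffices to show that, for each fixed $k$,
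\begin{equation}\label{eq:marked}
\E\Tr(\tW_1\G\tW_1^H)^k\le\kappa N .
\end{equation}

The left side is the sum over $0\le j_1,\dots,j_k<n$ of $\E\Tr\prod_i\tW_1^H\tW_1(\bS/\lambda_+)^{j_i}$. Wick's formula writes it as a sum over one-face maps with $\nE\le kn$ edges and $k$ \emph{marked} black corners. At a marked corner, $m=1$ and $l$ has $\tL$ possible values. The positions of the marks determine $j_1,\dots,j_k$. Suppose that the marks lie on $h$ distinct vertices, which we also call marked. As in Lemma \ref{le:wick}, the map contributes at most
\[
\lambda_+^{k-\nE}N^{-s}c^{\nb-h}\Big(\frac{\tL}N\Big)^h\sum_{u:\ \max|u_e|<\tL}\ \prod_{x\text{ black, unmarked}}\Big(1-\frac{\osc_x(u)}L\Big)_+ .
\]

Fix $h$ and the number of cycles $\nu=s+1\le kn$. Put $\eta^2=(\nu+1)/(kn+1)\le1$ and $z=1/\lambda(\ee^{-\eta})$. Since $\lambda(\ee^{-\eta})/\lambda_+\le1+\kappa\eta^2$, we have $\lambda_+^{-\nE}\le\kappa^{\nu+1}z^{\nE}$.

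Remove the unmarked leaves repeatedly, and let $\nE',\nb'$ refer to the reduced map. We sum over the removed forests using \eqref{eq:trees} with $\omega=\ee^{-\eta}$. Each mark splits a black corner in two. Therefore $c^{\nb}z^{\nE}$ is replaced by at most
\[
c^{\nb'}(zT_bT_w)^{\nE'}T_b^k=c^{\nb'-\nE'/2}\,\ee^{-\eta\nE'}\,T_b^k\le\kappa^{\nu+1}\ee^{-\eta\nE'}.
\]
Here we used $\sum_x(\deg x-2)=2s$ and the fact that only marked vertices can have degree less than two.

Next, suppress the unmarked vertices of degree two. In the resulting kernel all unmarked vertices have degree at least three, so it has $K\le3\nu+2h$ edges. By \eqref{eq:count}, there are at most $\kappa^{\nu+1}(\nu+1)^\nu$ such kernels, colors and marks included.

The chain bound \eqref{eq:chain} remains valid with $\tL$ in place of $L$ in $\varphi$. Indeed, if $L\le|u|<\tL$, only chains without interior black vertices contribute, and they have length at most two; on the other hand $\varphi(u)/\eta\ge1/2$. Using \eqref{eq:flow1}, we bound the contribution of $(\nu,h)$ by
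\[
\kappa N\Big(\frac{\tL}{N\eta^2}\Big)^h\Big[\frac{\kappa(\nu+1)}{N\eta^3}\big(1+\eta\tL\log N\big)\Big]^\nu
\le\kappa N\Big(\frac{\kappa n\tL}N\Big)^h\Big[\frac{\kappa n^{3/2}}{N\sqrt{\nu+1}}+\frac{\kappa n\tL\log N}N\Big]^\nu .
\]
By \eqref{eq:cond}, $n^{3/2}\le N$ and $n\tL\log N/N\le\kappa qn\log N/M\to0$. The sum over $\nu\ge0$ and $1\le h\le k$ is thus $O(N)$, which proves \eqref{eq:marked}.
\end{proof}

\section{Study of the influence of the prewhitening and of the normalization}\label{sec:influence}

Let $\widehat\W_m$ be the $L\times N$ matrix with entries $N^{-1/2}\hat w_{m,t+l}$. The matrix $\hR^{(p)}_{\mathrm{corr},L}$ has the same nonzero eigenvalues as the sum of orthogonal projections
\[
\widehat\bS=\sum_{m=1}^M\widehat\W_m^H\big(\widehat\W_m\widehat\W_m^H\big)^{-1}\widehat\W_m .
\]
Throughout this section, Assumptions \ref{A1}--\ref{A3} and condition \eqref{eq:cond} are in force. Our goal is the following comparison.

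\begin{theorem}\label{th:compare}
For each fixed $D$, with probability at least $1-N^{-D}$,
\[
|\lambda_i(\widehat\bS)-\lambda_i(\bS)|\le N^{-\epsilon/4}\Big((\lambda_+-\lambda_i(\bS))_++\frac1n\Big)\qquad\text{for all }1\le i\le N .
\]
\end{theorem}

Put $\D=\tW\tW^H-\I$, and denote its $\tL\times\tL$ blocks by $\D_{ab}$, $1\le a,b\le M$. Let
\[
d=\max_{a,b}\|\D_{ab}\|,\qquad\overline\D=\frac1M\sum_a\D_{aa}.
\]
The next lemma is proved in Appendix \ref{app:delta}.

\begin{lemma}\label{le:delta}
For each fixed $D$, with probability at least $1-N^{-D}$,
\[
d\le\kappa\sqrt{q\log N/M},\qquad\|\overline\D\|\le\kappa q\sqrt{\log N}/M .
\]
\end{lemma}

\subsection{First order expansion of $\widehat\bS$}

We say that a linear map $\cL$ on $\tL\times\tL$ matrices is \emph{$\ell$-bounded} if $\cL(\mathbf X^H)=\cL(\mathbf X)^H$, and if applying $\cL$ to each block of a block matrix multiplies its norm by at most $\ell$.

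\begin{lemma}\label{le:linear}
There are deterministic $9q$-bounded maps $\cL_1,\dots,\cL_M$ such that
\[
\widehat\bS=\bS+\sum_{m=1}^M\tW_m^H\cL_m(\D_{mm})\tW_m+O_\prec(q^3/M).
\]
\end{lemma}

\begin{proof}
We fix $m$ and omit it from the notation of the series and of the filters.

\emph{Step 1: the residuals.} Suppose that $p\ge1$. Put $\mathbf y_t=(y_{t-1},\dots,y_{t-p})^T$ and $\mathbf w_t=(w_{t-1},\dots,w_{t-2q+2})^T$. Define the $p\times(2q-2)$ matrix $\boldsymbol\Psi$ by $(\boldsymbol\Psi\mathbf w_t)_i=\sum_{k<q}\psi_kw_{t-i-k}$. By Assumption \ref{A3}, the entries of $\mathbf y_t-\boldsymbol\Psi\mathbf w_t$ are $O_\prec(N^{-2})$, and
\[
w'_t:=y_t+\sum_{k=1}^p\pi_ky_{t-k}=w_t+O_\prec(N^{-2}).
\]
By Assumptions \ref{A2} and \ref{A3}, the Toeplitz matrix $\boldsymbol\Psi\boldsymbol\Psi^H$ has a symbol bounded above and below by nice constants.

Least squares residuals do not change when a combination of the regressors is added to the response. Hence
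\[
\hat w_t=w'_t-\Big(\frac1N\sum_{j=1}^Nw'_j\mathbf y_j^H\Big)\Big(\frac1N\sum_{j=1}^N\mathbf y_j\mathbf y_j^H\Big)^{-1}\mathbf y_t .
\]
The row vector $\boldsymbol\xi=N^{-1}\sum_jw_j\mathbf w_j^H$ and the matrix $\boldsymbol\delta=N^{-1}\sum_j\mathbf w_j\mathbf w_j^H-\I$ are submatrices of $\D_{mm}$. In particular $\xi_k$ is its entry $(0,-k)$. The entries of $\D_{mm}$ are centered Gaussian quadratic forms of variance $O(1/N)$, so $\|\boldsymbol\xi\|\prec\sqrt{q/N}$ and $\|\boldsymbol\delta\|\prec q/\sqrt N$. The two empirical averages above equal $\boldsymbol\xi\boldsymbol\Psi^H+O_\prec(\sqrt qN^{-2})$ and $\boldsymbol\Psi(\I+\boldsymbol\delta)\boldsymbol\Psi^H+O_\prec(qN^{-2})$. Therefore
\begin{equation}\label{eq:resid}
\hat w_t=w_t+(-\boldsymbol\xi\boldsymbol\Pi+\mathbf b)\,\mathbf w_t+O_\prec(qN^{-2}),\qquad\|\mathbf b\|\prec q^{3/2}/N .
\end{equation}
Here $\boldsymbol\Pi=\boldsymbol\Psi^H(\boldsymbol\Psi\boldsymbol\Psi^H)^{-1}\boldsymbol\Psi$ is a deterministic orthogonal projection, and $\mathbf b$ does not depend on $t$. If $p=0$, \eqref{eq:resid} holds with $\boldsymbol\Pi=0$ and $\mathbf b=0$.

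\emph{Step 2: the projections.} Let $\J_k$ be the $L\times\tL$ matrix that selects the rows $-k,\dots,L-1-k$. By \eqref{eq:resid},
\[
\widehat\W_m=\mathbf A\tW_m+O_\prec(q\sqrt LN^{-2}),\qquad\mathbf A=\J_0+\bC+\bC',
\]
where $\bC=-\sum_k(\boldsymbol\xi\boldsymbol\Pi)_k\J_k$ and $\bC'=\sum_kb_k\J_k$. We have $\|\bC\|\prec q/\sqrt N$ and $\|\bC'\|\prec q^2/N$.

By Lemma \ref{le:delta}, the Gram matrix of $\mathbf A\tW_m$ is $\mathbf A(\I+\D_{mm})\mathbf A^H=\I+O_\prec(q/\sqrt M)$. The error term in $\widehat\W_m$ therefore changes the $m$th projection by $O_\prec(q\sqrt LN^{-2})$. Summed over $m$, this is $O_\prec(q/N)$. Next, a first order expansion gives
\[
\mathbf A^H\big(\mathbf A(\I+\D_{mm})\mathbf A^H\big)^{-1}\mathbf A=\J_0^H\J_0+\cL_m(\D_{mm})+O_\prec(q^2/M),
\]
where
\[
\cL_m(\D_{mm})=\bC^H\J_0+\J_0^H\bC-\J_0^H\big(\bC\J_0^H+\J_0\bC^H+\J_0\D_{mm}\J_0^H\big)\J_0 .
\]
We have $\sum_m\tW_m^H\J_0^H\J_0\tW_m=\bS$, and the remainders contribute $\|\tW\|^2O_\prec(q^2/M)=O_\prec(q^3/M)$.

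It remains to define $\cL_m$ on all matrices. We have $\bC=\bC(\D_{mm})$, where $\bC(\mathbf X)$ is a sum of at most $2q$ terms $(\mathbf a^H\mathbf X\mathbf a')\J_k$, with deterministic vectors $\mathbf a,\mathbf a'$ of norm at most one. In the last formula, replace $\D_{mm}$, $\bC$ and $\bC^H$ by $\mathbf X$, $\bC(\mathbf X)$ and $\bC(\mathbf X^H)^H$. This defines a complex linear map that commutes with adjoints. It is a sum of at most $8q+1$ terms, none of which increases the norm when applied blockwise.
\end{proof}

\subsection{Averaging over the unitary group}

We use two known inequalities. Let $\mathbf U$ be Haar distributed on the unitary group of order $M$. Let $\mathbf X$ run over a Frobenius-orthonormal basis of the real space of skew-Hermitian matrices, and put $\partial_{\mathbf X}F(\mathbf U)=\frac d{dt}F(\ee^{t\mathbf X}\mathbf U)|_{t=0}$. For smooth real functions $F$, the Poincar\'e inequality
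\begin{equation}\label{eq:poincare}
\operatorname{Var}F\le\frac\kappa M\,\E\sum_{\mathbf X}(\partial_{\mathbf X}F)^2
\end{equation}
holds \cite{MM}. By the polynomial moment theorem of Huang and Tropp \cite{HT}, it implies that, for smooth Hermitian-valued $\F$ and each fixed integer $j\ge2$,
\begin{equation}\label{eq:HT}
\E\Tr(\F-\E\F)^{2j}\le\frac\kappa{M^j}\,\E\Tr\boldsymbol\Sigma^j,\qquad\boldsymbol\Sigma=\sum_{\mathbf X}(\partial_{\mathbf X}\F)^2 .
\end{equation}

\begin{lemma}\label{le:rotation}
Let $\cL_1,\dots,\cL_M$ be deterministic $\ell$-bounded maps. Let $\mathbf Y$ be a function of $\bS$, with $N$ rows and at most $N$ columns. Put $\V=\tW\mathbf Y$, $\V_m=\tW_m\mathbf Y$ and $\F=\sum_m\V_m^H\cL_m(\D_{mm})\V_m$. There is a random matrix $\overline\F$ such that
\begin{align}
\|\overline\F\|&\le\ell\,\|\V\|^2\big(\|\overline\D\|+\|\D\|/M\big),\label{eq:Ra}\\
\E\|\F-\overline\F\|^{2j}&\le\kappa N\,\E\big(\ell\,d\,\|\V\|\max_m\|\V_m\|\big)^{2j}\qquad\text{for fixed }j\ge2.\label{eq:Rb}
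\end{align}
If $\mathbf Y$ has one column, then also
\begin{equation}\label{eq:Rc}
\E|\F-\overline\F|^2\le\kappa\ell^2\,\E\Big(d^2\sum_m\|\V_m\|^4\Big).
\end{equation}
\end{lemma}

\begin{proof}
Replace $w_{m,t}$ by $\sum_aU_{ma}w_{a,t}$, with $\mathbf U$ independent of the innovations. This preserves their law. It transforms $\tW$ into $(\mathbf U\otimes\I)\tW$, and leaves $\bS$ and $\mathbf Y$ unchanged. Let $\F(\mathbf U)$ be the resulting value of $\F$, and let $\overline\F$ be its average over $\mathbf U$. This average is invariant under the same transformations. From
\begin{equation}\label{eq:haar}
\E\,\overline{U_{ma}}\,U_{mb}\,U_{ma'}\,\overline{U_{mb'}}=\frac{\delta_{ab}\delta_{a'b'}+\delta_{aa'}\delta_{bb'}}{M(M+1)}
\end{equation}
we get
\[
\overline\F=\frac1{M(M+1)}\sum_m\Big[M\sum_a\V_a^H\cL_m(\overline\D)\V_a+\sum_{a,b}\V_a^H\cL_m(\D_{ab})\V_b\Big].
\]
This proves \eqref{eq:Ra}.

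Since the law of the innovations is invariant, it is enough to compute $\boldsymbol\Sigma$ at $\mathbf U=\I$. There,
\[
\partial_{\mathbf X}\F=\sum_{a,b}\big(X_{ab}\mathbf T_{ab}+\overline{X_{ab}}\,\mathbf T_{ab}^H\big),\qquad
\mathbf T_{ab}=\V_a^H\cL_a(\D_{aa})\V_b+\V_a^H\cL_a(\D_{ba})\V_a .
\]
We have $\sum_{\mathbf X}X_{ab}\overline{X_{a'b'}}=\delta_{aa'}\delta_{bb'}$, and $(\mathbf A+\mathbf A^H)^2\le2(\mathbf A\mathbf A^H+\mathbf A^H\mathbf A)$ for every square matrix $\mathbf A$. Hence
\[
\boldsymbol\Sigma\le2\sum_{a,b}\big(\mathbf T_{ab}\mathbf T_{ab}^H+\mathbf T_{ab}^H\mathbf T_{ab}\big)
\le\kappa\ell^2d^2\sum_{a,b}\big(\|\V_a\|^2+\|\V_b\|^2\big)\V_a^H\V_a .
\]
The norm of the right side is at most $\kappa M\ell^2d^2\max_m\|\V_m\|^2\|\V\|^2$. When $\mathbf Y$ has one column, it is also at most $\kappa M\ell^2d^2\sum_m\|\V_m\|^4$. We apply \eqref{eq:HT} and \eqref{eq:poincare} conditionally on the innovations, and then take expectations.
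\end{proof}

\subsection{Proof of Theorems \ref{th:compare} and \ref{th:TW}}

Apply Lemma \ref{le:rotation} with $\mathbf Y=\G^{1/2}$ and the maps of Lemma \ref{le:linear}. Proposition \ref{pr:blocks} and Lemma \ref{le:delta} give
\[
\|\V\|^2\prec qn,\quad\max_m\|\V_m\|\prec1,\quad d\prec\sqrt{q/M},\quad\|\overline\D\|+\|\D\|/M\prec q/M .
\]
All these variables have moments bounded by powers of $N$, so the bounds also hold for moments. Hence $\|\overline\F\|\prec q^3n/M$ and $\|\F-\overline\F\|\prec q^2\sqrt{n/M}$. Adding the remainder of Lemma \ref{le:linear}, and using \eqref{eq:cond}, we obtain
\begin{equation}\label{eq:relative}
\big\|\G^{1/2}(\widehat\bS-\bS)\G^{1/2}\big\|\prec q^2\sqrt{n/M}+q^3n/M\le2N^{-\epsilon/2}.
\end{equation}

If $x/\lambda_+\ge1-1/n$, then $g(x)\ge n/\ee$. If $0\le x/\lambda_+<1-1/n$, then $g(x)\ge(1-1/\ee)/(1-x/\lambda_+)$. Thus $1/g(x)\le\kappa((\lambda_+-x)_++1/n)$ for all $x\ge0$. Put
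\[
\chi_\pm(x)=x\pm N^{-\epsilon/4}\big((\lambda_+-x)_++1/n\big).
\]
By \eqref{eq:relative}, $\chi_-(\bS)\le\widehat\bS\le\chi_+(\bS)$ with probability at least $1-N^{-D}$. Both functions $\chi_\pm$ are increasing, so Theorem \ref{th:compare} follows from the min-max principle.

Under the hypotheses of Theorem \ref{th:TW}, take $n=\lfloor N^{2/3}\rfloor$. Then $q^4n/M=O(N^{4a-(1-3\beta)/3})$, so \eqref{eq:cond} holds. By Proposition \ref{pr:airy}, $\lambda_i(\bS)-\lambda_+=O_P(N^{-2/3})$ for each fixed $i$. Theorem \ref{th:compare} gives $\hat\lambda_i-\lambda_i(\bS)=o_P(N^{-2/3})$. Together with Proposition \ref{pr:airy}, this proves Theorem \ref{th:TW}. \qed

\section{Evaluation of the largest eigenvalue above the threshold}\label{sec:super}

We now prove Theorem \ref{th:super}. Here $q=1$, $\tW=\W$ and $\lambda_1(\hR_L)=\lambda_1(\bS)$. We have $M\le N^{2/3}$, and
\[
\Xi:=L/\sqrt M\ge N^{(3\beta_0-1)/2}/\kappa .
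\]

\subsection{The upper bounds}

Proposition \ref{pr:moments}(i) with $n=\lfloor\epsilon_0M\rfloor$, and Markov's inequality, show that $(\lambda_1(\bS)/\lambda_+)^n\le N^2$ with probability tending to one. This is the upper bound in \eqref{eq:superH}. Theorem \ref{th:compare} with $n=\lfloor N^{-\epsilon/2}M\rfloor$, for small $\epsilon$, gives $\hat\lambda_1\le\max(\lambda_1(\bS),\lambda_+)+1/n$ with probability tending to one. This yields the upper bound in \eqref{eq:superC}.

\subsection{The lower bound for the block-Hankel matrix}

Let $\delta\in(0,1)$ be a constant, to be chosen below, and put
\[
\theta=\sqrt{\delta\log N},\qquad P=\lfloor\theta\sqrt M\rfloor .
\]
Until $\delta$ is chosen, nice constants do not depend on it.

\begin{lemma}\label{le:lower}
We have $\sum_{r\le P}\cC(r)\ge L\,\ee^{\theta^2/\kappa}$.
\end{lemma}

\begin{proof}
The number of rooted one-face maps of genus $\mathsf g\ge1$ whose vertices all have degree three is
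\[
\frac{2\,(6\mathsf g-3)!}{12^{\mathsf g}\,\mathsf g!\,(3\mathsf g-2)!},
\]
see \cite{WL}. These maps have excess $s=2\mathsf g-1$, $2s$ vertices and $3s$ edges. By Stirling's formula, there are at least $(s/\kappa)^s$ of them. We take $s$ odd, with $s\le\theta^2$, so that $s=o(P)$.

Color the vertices of such a map white, and put $h=\lfloor P/(6s)\rfloor$. Replace each edge by a chain of even length between $h$ and $2h$. There are at least $(P/(24s))^{3s}$ ways to do so. The result is a leafless bipartite map with $P/4\le\nE\le P$ and $\nb=\nE/2$. We then distinguish one of its $\nE$ white corners. Each gluing is obtained at most $6s$ times in this way.

Let $U=\lfloor sL/P\rfloor$, and orient the $3s$ original edges. There are $(U+1)^{3s}$ functions from these edges to $\{0,\dots,U\}$. Their divergences take at most $(3U+1)^{2s-1}$ values, so at least $9^{-s}(U+1)^{s+1}$ of them have the same divergence. Subtracting one of these from the others gives as many flows, all with $|u_e|\le U$. Since all degrees are at most three, each of these flows has weight at least $(1-U/L)^P\ge\ee^{-2s}$ in $\rho$. As $U+1\ge sL/P$, we obtain
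\[
\sum_{r\le P}\cC(r)\ge N^{-s}\Big(\frac s\kappa\Big)^s\,\frac P{24s}\,\Big(\frac P{24s}\Big)^{3s}(9\ee^2)^{-s}\Big(\frac{sL}P\Big)^{s+1}\ge L\Big(\frac{\theta^2}{\kappa's}\Big)^s,
\]
for a nice constant $\kappa'\ge1$. We choose for $s$ the largest odd integer not exceeding $\theta^2/(\ee\kappa')$.
\end{proof}

Let $n=\lfloor\epsilon_1M\rfloor$, where $\epsilon_1\le\epsilon_0$ is a nice constant chosen below. Consider the polynomial
\[
f(x)=(x/\lambda_+)^n\phi(x),\qquad\text{where}\quad\phi(\lambda(\omega))=M^{-1/2}\sum_{|r|\le2P}\omega^r .
\]
Its coefficients are $\hat f(r)=M^{-1/2}\,\Prob(|Z_n-r|\le2P)$, and they are nonnegative.

\emph{The mean of $\Tr f(\bS)$.} Since $n=o(P^2)$, we have $\hat f(r)\ge1/(2\sqrt M)$ for $1\le r\le P$. On $[\lambda_-,\lambda_+]$ we have $|\phi|\le5\theta$, and $f(0)=0$. The tree term in \eqref{eq:cheb} is thus at most $\kappa\theta Nn^{-3/2}\le\kappa\theta\,\Xi$ in modulus. By Lemma \ref{le:lower}, there is a nice constant $\kappa_1$ such that
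\begin{equation}\label{eq:mean}
\E\Tr f(\bS)\ge2\,\Xi\,\ee^{\theta^2/\kappa_1}.
\end{equation}

\emph{The variance of $\Tr f(\bS)$.} By \eqref{eq:Ac} and $M^{3/2}\le N$, there is a nice constant $\kappa_2$ such that
\[
\cA_2(j\sqrt M)\le\kappa\,\Xi\,(\log N)^2\,\ee^{\kappa_2j^2},\qquad1\le j\le N .
\]
We have $r\hat f(r)\le4\theta$ for $r\le4P$. For $r>4P$, Hoeffding's inequality gives $\hat f(r)\le M^{-1/2}\ee^{-r^2/(8n)}$. We fix $\epsilon_1$ so that $1/(8\epsilon_1)\ge4\kappa_2+1$. Then
\[
r\hat f(r)\le\kappa\,\ee^{\kappa\theta^2}\ee^{-4\kappa_2r^2/M}\qquad\text{for all }r\ge1 .
\]
Group the terms of \eqref{eq:cheb} according to $(j-1)\sqrt M<r_1+r_2\le j\sqrt M$. The contribution of $\cC^+$ to the variance is then at most
\[
\kappa\,\ee^{\kappa\theta^2}\sum_{1\le j\le N}\ee^{-2\kappa_2(j-1)^2}\cA_2(j\sqrt M)\le\kappa\,\ee^{\kappa\theta^2}\,\Xi\,(\log N)^2 .
\]
By \eqref{eq:cycle}, the cycles contribute at most $\sum_r\hat f(r)^2(r+2L)$. Since $\hat f(r)\le M^{-1/2}$ and $\sum_r\hat f(r)\le5\theta$, this is at most $\kappa\ee^{\kappa\theta^2}\Xi$.

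Recall that $\ee^{\kappa\theta^2}=N^{\kappa\delta}$, while $\Xi$ is at least a fixed power of $N$. We can therefore fix $\delta$ so small that the variance is $o(\Xi^2)$. By \eqref{eq:mean} and Chebyshev's inequality, with probability tending to one,
\begin{equation}\label{eq:large}
\Tr f(\bS)\ge\Xi\,\ee^{\theta^2/\kappa_1}.
\end{equation}

\emph{Conclusion.} Put $y=\theta^2/(4\kappa_1P)$. On $[\lambda_-,\lambda(\ee^y)]$ we have $|\phi|\le5\theta\ee^{2Py}$. A point $x\in[0,\lambda_-]$ can be written $\lambda(-\omega)$ with $1\le\omega\le\max(\sqrt c,1/\sqrt c)$. Since $P=o(n)$, it follows that $|f(x)|\le\kappa^P(\lambda_-/\lambda_+)^n\le\ee^{-M/\kappa}$ there. Moreover, Proposition \ref{pr:moments}(i) shows that $\Tr(\bS/\lambda_+)^n\le\Xi(\log N)^2$ with probability tending to one. If this holds and $\lambda_1(\bS)\le\lambda(\ee^y)$, then
\[
\Tr f(\bS)\le5\theta\,\ee^{\theta^2/(2\kappa_1)}\,\Xi\,(\log N)^2+1,
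\]
which contradicts \eqref{eq:large}. Hence, with probability tending to one,
\[
\lambda_1(\bS)>\lambda(\ee^y)\ge\lambda_++\sqrt c\,y^2\ge\lambda_++\frac{\log N}{\kappa M}.
\]
This completes the proof of \eqref{eq:superH}.

\subsection{The lower bound for the block correlation matrix}

Theorem \ref{th:compare} loses a small power of $N$, which is too much here. We use a single test vector instead. Let $\mathbf x$ be a unit eigenvector of $\bS$ for $\lambda_1(\bS)$, chosen as a function of $\bS$. Put $\mathbf Y=\mathbf x/\sqrt{\lambda_1(\bS)}$. Then $\V=\W\mathbf Y$ is a unit top eigenvector of $\hR_L$, and
\begin{equation}\label{eq:rayleigh}
\hat\lambda_1\ge\frac{\V^H\hR_L\V}{\V^H\widehat{\mathcal B}_L\V}=\frac{\lambda_1(\bS)}{1+\F},\qquad\F=\sum_m\V_m^H\D_{mm}\V_m .
\end{equation}
We apply Lemma \ref{le:rotation} with $\cL_m$ equal to the identity. By \eqref{eq:Ra}, Lemma \ref{le:delta} and $\|\D\|=O_P(1)$, we have $\overline\F=O_P(\sqrt{\log N}/M)$.

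Rotation invariance and \eqref{eq:haar} give $\E\sum_m\|\V_m\|^4\le2/(M+1)$, and this sum is always at most one. We use Lemma \ref{le:delta} with a large $D$, and the Cauchy--Schwarz inequality on the exceptional event. Then \eqref{eq:Rc} gives $\E|\F-\overline\F|^2\le\kappa\log N/M^2$.

Therefore $\F=O_P(\sqrt{\log N}/M)$. By \eqref{eq:rayleigh}, $\hat\lambda_1\ge\lambda_1(\bS)-o_P(\log N/M)$. The lower bound in \eqref{eq:superC} now follows from that in \eqref{eq:superH}. Finally, $M\sigma_N\to0$, which gives the last assertion of Theorem \ref{th:super}. \qed

\appendix

\section{Proof of Proposition \ref{pr:airy}}\label{app:airy}

For the nonzero eigenvalues of $\bS$, put $x_i=N^{2/3}\log(\lambda_i(\bS)/\lambda_+)$. Define $x_i^0$ in the same way from $\bS^0$. Fix $k$, and consider the measure
\[
\mathsf m_N=\E\sum_{i_1,\dots,i_k}\delta_{(x_{i_1},\dots,x_{i_k})}
\]
on $\mathbb R^k$, together with its analogue $\mathsf m_N^0$. At the point $(n_1,\dots,n_k)N^{-2/3}$, their Laplace transforms are the moments of Proposition \ref{pr:moments}(ii). These transforms are convex, so they are bounded and equicontinuous on compact subsets of $(0,\infty)^k$. Their difference therefore tends to zero on $(0,\infty)^k$.

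Multiply both measures by the exponential of the sum of the coordinates. The resulting measures have bounded masses and bounded exponential moments near the origin, so they are tight. Along any subsequence where both converge, the limits have the same Laplace transform near the origin, and so they coincide.

Let $\phi$ be a bounded continuous function vanishing on a left half-line. Then $\phi(x)\ee^{-x}$ is bounded and continuous. It follows that the $k$th moments of $\sum_i\phi(x_i)$ and $\sum_i\phi(x_i^0)$ are bounded, and that their difference tends to zero, for every $k$.

By the Wishart result, $\sum_i\phi(x_i^0)$ converges in distribution to $\sum_i\phi(b\,\mathfrak a_i)$, where $b=\lim N^{2/3}\sigma_N/\lambda_+$. By uniform integrability, its moments converge as well. The number of Airy points in a right half-line is distributed as a sum of independent Bernoulli variables with finite total mean. The limit thus has exponential moments, and is determined by its moments. Hence $\sum_i\phi(x_i)$ converges in distribution to the same limit.

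The functions $\phi$ form a vector space, so the convergence is joint in finitely many of them. Approximating indicators of half-lines, we obtain the joint convergence of the counts $\#\{i:x_i>t_j\}$ for finitely many levels $t_j$. This is equivalent to the convergence of $(x_1,\dots,x_k)$ to $b\,(\mathfrak a_1,\dots,\mathfrak a_k)$ for all $k$, and the proposition follows. \qed

\section{Proof of Lemma \ref{le:delta}}\label{app:delta}

We use the subexponential matrix Bernstein inequality \cite[Theorem 6.2]{Tropp} in the following form. Let $\zeta_j$ be independent centered real variables with $\E|\zeta_j|^k\le k!\,\kappa^k$ for all $k\ge1$. Let $\mathbf A_j$ be deterministic positive semidefinite matrices of order at most $N$. Then, for fixed $D$, with probability at least $1-N^{-D}$,
\begin{equation}\label{eq:bernstein}
\Big\|\sum_j\zeta_j\mathbf A_j\Big\|\le\kappa\Big\|\sum_j\mathbf A_j^2\Big\|^{1/2}\sqrt{\log N}+\kappa\max_j\|\mathbf A_j\|\log N .
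\end{equation}

The matrix $\tW_a$ involves $N'=N+\tL-1$ consecutive innovations. Extend them periodically, with period $N'$, and let $\W'_a$ consist of the $\tL-1$ additional columns so obtained. The discrete Fourier transform gives
\begin{equation}\label{eq:circ}
\tW_a\tW_b^H+\W'_a(\W'_b)^H=\frac1N\sum_{j=1}^{N'}z_{aj}\overline{z_{bj}}\,\mathbf d_j\mathbf d_j^H .
\end{equation}
Here the $z_{aj}$ are i.i.d.\ $\mathcal N_{\mathbb C}(0,1)$, and $\mathbf d_j=(\ee^{2i\pi jl/N'})_l$. Thus $\|\mathbf d_j\|^2=\tL$ and $\sum_j\mathbf d_j\mathbf d_j^H=N'\I$.

The mean of the right side of \eqref{eq:circ} is $\delta_{ab}(N'/N)\I$. Apply \eqref{eq:bernstein} to the real and imaginary parts of $z_{aj}\overline{z_{bj}}-\delta_{ab}$. Since $\tL/N\le\kappa q/M$ and $q\log N\le M$, the deviation from the mean is at most $\kappa\sqrt{q\log N/M}$. For the average over $a=b$, the same inequality gives a deviation of at most $\kappa\sqrt{q\log N}/M$.

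Finally, $\W'_a$ is a Hankel matrix in $2\tL-2$ independent variables. Completing it to period $2\tL$ in the same way gives
\[
\W'_a(\W'_a)^H\le\frac1N\sum_{j=1}^{2\tL}|z'_{aj}|^2\,\mathbf d'_j(\mathbf d'_j)^H,\qquad\sum_j\mathbf d'_j(\mathbf d'_j)^H=2\tL\,\I,
\]
where the $z'_{aj}$ are i.i.d.\ $\mathcal N_{\mathbb C}(0,1)$. With probability at least $1-N^{-D}$, we have $|z'_{aj}|^2\le\kappa\log N$ for all $a,j$, and $M^{-1}\sum_a|z'_{aj}|^2\le2$ for all $j$. On this event,
\[
\max_a\|\W'_a\|^2\le\frac{\kappa q\log N}M,\qquad\Big\|\frac1M\sum_a\W'_a(\W'_a)^H\Big\|\le\frac{\kappa q}M .
\]
Since $N'/N-1\le\kappa q/M$, a union bound over $a,b$ completes the proof. \qed

\end{document}
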